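\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Stable hypersurfaces of constant scalar curvature]{Curvature estimates and stable embedded hypersurfaces of constant scalar curvature in $\mathbb R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a properly embedded stable hypersurface of constant nonnegative scalar curvature in $\mathbb R^4$ is a cylinder over a plane curve. This establishes the conjecture of Alencar, do Carmo and Elbert for properly embedded hypersurfaces, with no assumption on topology, volume growth or size of the curvature. The proof rests on an integral estimate for hypersurfaces of nonnegative scalar curvature, obtained from a convex function on the universal cover of the enclosed domain.
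\end{abstract}
\maketitle

\section{Introduction}

This paper studies the stable Bernstein problem for the scalar curvature. A complete two-sided stable minimal surface in $\mathbb R^3$ is a plane, by do Carmo-Peng \cite{dCP}, Fischer-Colbrie-Schoen \cite{FS} and Pogorelov \cite{P}. If area is replaced by total mean curvature, the critical points are the hypersurfaces of zero scalar curvature, and adding a multiple of the volume gives constant scalar curvature \cite{R}. For hypersurfaces in $\mathbb R^4$ the total mean curvature scales like an area, and one expects a similar classification. Alencar-do Carmo-Elbert \cite{ACE} conjectured that {\it there is no complete stable hypersurface in $\mathbb R^4$ with zero scalar curvature and nowhere vanishing Gauss-Kronecker curvature}.

The conjecture has been proved under conditions at infinity. Finite total curvature was treated by do Carmo-Elbert \cite{CE} and by Alencar-Santos-Zhou \cite{ASZ}. The latter paper also obtains nonexistence results for constant nonnegative scalar curvature under growth conditions. Silva Neto proved the conjecture when the volume grows polynomially and the Gauss-Kronecker curvature is comparable to the cube of the mean curvature \cite{S1}. He also proved it when the total mean curvature grows polynomially and the Gauss-Kronecker curvature stays away from zero \cite{S2}. For gap theorems under smallness of the mean curvature, see the recent work of Zhou \cite{Z}.

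There are two difficulties. Stability gives no direct bound for the growth of the total mean curvature. Moreover, the equation degenerates along cylinders, so one principal curvature may be much larger than the other two.

\medskip

We fix the notation. All hypersurfaces are smooth. Let $X:M^3\to\mathbb R^4$ be an immersion with unit normal $\nu$, metric $g$, second fundamental form $h=d\nu$ and principal curvatures $\kappa_i$. Write $\sigma_j$ for their elementary symmetric functions, $H=\sigma_1$, and $\sigma_3^-=\max\{-\sigma_3,0\}$. By the Gauss equation, the scalar curvature is $2\sigma_2$. Set
\[
T=(\sigma_2^{ij})=Hg-h,\qquad V=\tr(Th^2)=\sigma_1\sigma_2-3\sigma_3 .
\]
A hypersurface of constant scalar curvature is called {\bf stable} if, for one of the two choices of $\nu$,
\begin{equation}\label{stab}
\int_M V\varphi^2\le\int_M T(\nabla\varphi,\nabla\varphi),\quad\forall\varphi\in C_c^\infty(M).
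\end{equation}
That is, the second variation is semidefinite. No volume constraint is put on $\varphi$.

\begin{theorem}\label{thm1}
Let $M\subset\mathbb R^4$ be a connected properly embedded hypersurface of constant nonnegative scalar curvature. If $M$ is stable, then it is a cylinder $\gamma\times\mathbb R^2$ over a plane curve. In particular, the conjecture of Alencar-do Carmo-Elbert holds for properly embedded hypersurfaces, and no properly embedded hypersurface of constant positive scalar curvature is stable.
\end{theorem}

Cylinders over convex curves satisfy $V=0$ and $T\ge0$, so they are stable. The proof also applies to boundaries of complete immersed domains. It does not cover arbitrary complete immersions, which the conjecture allows, and that case is not settled here.

Theorem \ref{thm1} follows from an estimate that assumes neither stability nor constant scalar curvature. Let $\bar\Gamma_2=\{\sigma_1\ge0,\ \sigma_2\ge0\}$ be the closed G\aa rding cone.

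\begin{theorem}\label{thm2}
Let $N$ be a simply connected, metrically complete Riemannian $4$-manifold with boundary $M$, and let $X:N\to\mathbb R^4$ be an isometric immersion. Suppose $h\in\bar\Gamma_2$ on $M$ with respect to the outward normal. Let $\Phi$ be the distance in $N$ from an interior point $o$. For $r>0$, set $\psi(t)=(1-t/r)_+^{k}$ with $k=1000$. Then
\begin{equation}\label{est}
\int_M\psi''(\Phi)\,T(\nabla\Phi,\nabla\Phi)\le 140+11.9\int_M\psi(\Phi)\,\sigma_3^- .
\end{equation}
\end{theorem}

What matters in (\ref{est}) is that the last constant is less than $12$. Stability then absorbs the last term.

\medskip

The proof shares two ingredients with the curvature estimate of Guan-Lu \cite{GL} for hypersurfaces of nonnegative extrinsic scalar curvature. They treat the Gauss equation as a degenerate $\sigma_2$ equation and use only inequalities that persist on the boundary of $\Gamma_2$. Their good term is obtained by contracting $\sigma_2^{ij}$ with the Hessian of a convex function $\Phi$ of the ambient space, such as the squared distance in a Hadamard space. Their estimate is pointwise and depends on the $C^4$ norm of the metric, which is not controlled in our problem.

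We use these two ingredients in a different ambient space. The universal cover of the region enclosed by $M$ is itself a Hadamard space in the metric sense, by a theorem of Alexander-Berg-Bishop \cite{ABB}, and we take $\Phi$ to be its distance function. Our estimate is proved by integration against transgression forms in the manner of Chern \cite{Ch}. The passage from (\ref{est}) to Theorem \ref{thm1} follows Pogorelov's argument \cite{P}, in which the Gauss-Bonnet formula on geodesic discs plays the role of (\ref{est}).

\medskip

Section 2 contains the algebraic inequalities and the estimates for $\Phi$. The two theorems are proved in Section 3. In Section 4 we give two further consequences and discuss the immersed case.

\section{Preliminary estimates}

If $h\in\bar\Gamma_2$, then $H\ge|h|$. Hence $T\ge0$ and $V\ge 3\sigma_3^-$.

\begin{lemma}\label{alg}
Let $h\in\bar\Gamma_2$ be a symmetric $3\times3$ matrix and let $e$ be a unit vector. Let $\tau=T(e,e)$ and $D$ be the trace and the determinant of the restriction of $h$ to $e^\perp$.
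\begin{enumerate}
\item If $h_{ee}<0$, then $\tau\ge4|h_{ee}|$ and $D\ge4h_{ee}^2$.
\item In all cases, $D\ge-\sqrt{\tau\sigma_3^-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the component of $he$ in $e^\perp$, and let $B$ be the cofactor matrix of $h|_{e^\perp}$. Then
\[
\sigma_2=D+h_{ee}\tau-|y|^2,\qquad \sigma_3=h_{ee}D-\<By,y\>.
\]
If $h_{ee}<0$, then $\tau=H-h_{ee}>0$ and $\tau^2/4\ge D\ge|h_{ee}|\tau$. This gives (1). Since $B^2=\tau B-DI$, we also have
\[
-\tau\sigma_3=D^2-D\sigma_2+|By|^2 .
\]
So $D^2\le-\tau\sigma_3$ when $D<0$, which gives (2).
\end{proof}

From now on, $N$, $\Phi$ and $\psi$ are as in Theorem \ref{thm2}. We identify tangent vectors with vectors of $\mathbb R^4$ through $X$, and write $\psi_j=(-1)^j\psi^{(j)}(\Phi)\ge0$. Then
\begin{equation}\label{psi}
\psi_1^2=\frac{k}{k-1}\psi_0\psi_2,\qquad \psi_1\psi_3=\frac{k-2}{k-1}\psi_2^2 .
\end{equation}

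Closed balls in $N$ are compact, by the Hopf-Rinow theorem for length spaces. For small $\epsilon>0$, let $M_\epsilon$ be the level set $\{\mathrm{dist}(\cdot,M)=\epsilon\}$. Near $\{\Phi\le r\}$ it is the smooth inner parallel hypersurface of $M$. Its second fundamental form is $h(I-\epsilon h)^{-1}\ge h$, so it lies in $\bar\Gamma_2$. Its outward normal is again denoted by $\nu$.

\begin{lemma}\label{convex}
The function $\Phi$ is locally convex and locally $C^{1,1}$ in $\mathrm{int}\,N\setminus\{o\}$, and its gradient $\xi$ has unit length. For each $c_0>0$, we have $\<\xi,\nu\>\ge-c_0$ on $M_\epsilon\cap\{\Phi\le r\}$ if $\epsilon$ is small enough.
\end{lemma}

\begin{proof}
The theorem of \cite{ABB} states that a Riemannian manifold with boundary has curvature at most $0$ in the sense of Alexandrov if and only if its interior sectional curvatures and its outward boundary sectional curvatures are at most $0$. A tangent plane of the boundary is outward if all of its normal curvature vectors point outward, that is, if $h$ is negative definite on it. There is no such plane here, since $T\ge0$ says that $h$ has nonnegative trace on each plane.

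As $N$ is complete and simply connected, it is $\mathrm{CAT}(0)$ by the Cartan-Hadamard theorem \cite[II.4.1]{BH}. So $\Phi$ is convex along geodesics, and in particular along interior segments. Inside a small interior ball $B$ with $o\notin\bar B$,
\[
\Phi(x)=\min_{y\in\partial B}\big(\Phi(y)+|x-y|\big),
\]
so $\Phi$ is also locally semiconcave. Thus it is locally $C^{1,1}$ with $|\xi|=1$. The integral curves of $\xi$ are straight segments, contained in minimizing geodesics from $o$.

Suppose $\<\xi,\nu\><-c_0$ at $x\in M_\epsilon\cap\{\Phi\le r\}$. The curvature of $M$ is bounded on compact sets. So for small $\epsilon$ the ray $x-t\xi(x)$ meets $M$ transversally at some $t\le2\epsilon/c_0$, before it can reach $o$. The minimizing geodesic from $x$ to $o$ then has a corner there. This is impossible, because geodesics in a manifold with boundary are $C^1$ \cite{AA}.
\end{proof}

Let $W\ge 0$ be the ambient Hessian of $\Phi$, defined almost everywhere. We have $W\xi=0$. Let $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ be the eigenvalues of $W$ on $\xi^\perp$. Set
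\[
F=\psi_0\lambda_1\lambda_2\lambda_3+\tfrac12\psi_1\lambda_1(\lambda_2+\lambda_3)+\tfrac12\psi_2\lambda_1 .
\]

\begin{lemma}\label{flux}
For almost every small $\epsilon$,
\[
\int_{M_\epsilon}\<\xi,\nu\>F\le2\pi^2 .
\]
\end{lemma}

\begin{proof}
Locally, $(y,t)\mapsto y+t\xi(y)$, with $y$ in a level set of $\Phi$, is a bi-Lipschitz chart. Its Jacobian is $\prod_i(1+t\lambda_i(y))$. For almost every $y$, the eigenvalues of $W$ at $y+t\xi(y)$ are $\lambda_i(y)/(1+t\lambda_i(y))$, in the same order. Multiplying by the Jacobian and differentiating in $t$, we obtain in the sense of distributions
\begin{gather*}
\Div(\lambda_1\xi)=\lambda_1(\lambda_2+\lambda_3),\qquad
\Div\big(\lambda_1(\lambda_2+\lambda_3)\xi\big)=2\lambda_1\lambda_2\lambda_3,\\
\Div(\lambda_1\lambda_2\lambda_3\,\xi)=0 .
\end{gather*}
Therefore $\Div(F\xi)=-\frac12\psi_3\lambda_1\le0$ away from $o$.

Near $o$ we have $\lambda_i=1/\Phi$, so the flux of $F\xi$ through a small sphere about $o$ tends to $|\mathbb S^3|=2\pi^2$. Also $F=0$ where $\Phi\ge r$. Test the inequality with cutoff functions of $\Phi$ near $o$ and of $\mathrm{dist}(\cdot,M)$ near $M$. The lemma follows from the coarea formula and Lebesgue differentiation in $\epsilon$.
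\end{proof}

For almost every $\epsilon$, the Hessian $W$ exists almost everywhere on $M_\epsilon$. We fix such an $\epsilon$. Until the last step of the proof of Theorem \ref{thm2}, all quantities refer to $M_\epsilon\cap\{\Phi\le r\}$.

Let $\beta$ be the angle between $\xi$ and $\nu$, a Lipschitz function. Write
\[
c=\cos\beta,\quad s=\sin\beta,\quad \xi=c\nu+se,\quad e'=-s\nu+ce,
\]
where $e$ is a unit tangent vector, arbitrary if $s=0$. Thus $\nabla\Phi=se$. Complete $(\nu,e)$ to a positive orthonormal frame $(\nu,e,e_1,e_2)$, and orient $M_\epsilon$ by $(e,e_1,e_2)$. We identify $3$-forms with functions. For $P,Q\in\{X,\nu,\xi\}$, let
\[
[PQ]=\<dP,e_1\>\wedge\<dQ,e_2\>-\<dP,e_2\>\wedge\<dQ,e_1\>,
\]
which is symmetric in $P$ and $Q$. Let $P_e=\<dP,e\>$ and $P_{e'}=\<dP,e'\>$, and set $\omega=X_e$, $\eta=\nu_e$, $\zeta=\xi_{e'}$. Then
\[
X_{e'}=c\omega,\quad \nu_{e'}=c\eta,\quad \xi_e=c\zeta,\quad d\Phi=s\omega,\quad d\beta=\zeta-\eta .
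\]
We omit the wedge sign in front of a bracket.

\begin{lemma}\label{diff}
Suppose $G=G(\beta)$ and $G/s$ is piecewise smooth and continuous, including at $\beta=0$. Then Stokes' theorem applies to $G[PQ]$, and almost everywhere
\begin{equation}\label{d}
\begin{split}
d\big(G[PQ]\big)={}&G'(\zeta-\eta)[PQ]\\
&+\frac Gs\Big(P_e[\xi Q]+Q_e[\xi P]-P_{e'}[\nu Q]-Q_{e'}[\nu P]\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For vector-valued forms, write $\det(A,B,C,E)=\sum\varepsilon_{ijlm}A^i\wedge B^j\wedge C^l\wedge E^m$. Then $G[PQ]=(G/s)\det(\nu,\xi,dP,dQ)$. This is a combination of the forms $dP^l\wedge dQ^m$ with Lipschitz coefficients, and $P,Q$ are Lipschitz. So the Leibniz rule and Stokes' theorem hold, and
\[
d\det(\nu,\xi,dP,dQ)=\det(\nu,d\xi,dP,dQ)-\det(\xi,d\nu,dP,dQ).
\]
Expansion in the frames $(\nu,e,e_1,e_2)$ and $(\xi,e',e_1,e_2)$ gives
\begin{equation}\label{expand}
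\begin{split}
\det(\nu,dS,dP,dQ)&=S_e[PQ]+P_e[SQ]+Q_e[SP],\\
\det(\xi,dS,dP,dQ)&=S_{e'}[PQ]+P_{e'}[SQ]+Q_{e'}[SP].
\end{split}
\end{equation}
Formula (\ref{d}) follows, since $c(G/s)+s(G/s)'=G'$. On $\{\beta=0\}$ we have $d\xi=d\nu$ almost everywhere, and both sides vanish. On any level set of $\beta$ we have $d\beta=0$ almost everywhere, so the value of $G'$ at a corner of $G$ is irrelevant.
\end{proof}

Let $W^\top$ be the restriction of $W$ to $TM_\epsilon$, and put
\[
w=W(e_1,e_1)+W(e_2,e_2),\qquad w'=W(e',e').
\]
Let $\tau$ and $D$ be as in Lemma \ref{alg}. Note that $We=cWe'$, and that the projection $TM_\epsilon\to\xi^\perp$ has determinant $c$. By direct evaluation and (\ref{expand}),
\begin{equation}\label{table}
\begin{gathered}
\omega[XX]=2,\qquad \eta[XX]=2h_{ee},\qquad \zeta[XX]=2cw',\\
\omega[X\nu]=\tau,\qquad \omega[X\xi]=w,\qquad \omega[\nu\nu]=2D,\qquad \eta[X\nu]=\sigma_2-D,\\
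\omega[\nu\xi]+\eta[X\xi]+c\zeta[X\nu]=\tr(TW^\top),\\
\omega[\xi\xi]+2c\zeta[X\xi]=2\sigma_2(W^\top),\qquad
c\omega[\xi\xi]+2\zeta[X\xi]=2c\sigma_2(\lambda),\\
\eta[\nu\nu]=2\sigma_3,\qquad \zeta[\xi\xi]=2c\lambda_1\lambda_2\lambda_3 .
\end{gathered}
\end{equation}
Here and below, $\sigma_2$ and $\sigma_3$ without an argument refer to $h$.

\section{Proof of theorems}

We shall bound $cF$ from below, up to an exact form. Set $\delta=0.398$ and
\begin{gather*}
b=\frac\beta s,\qquad a=\frac b2-\delta,\qquad f=1-2\delta-ca,\\
p=\frac{b-c}{2s},\qquad q=\frac{1-cb}{2s}.
\end{gather*}
Define a continuous function $J(\beta)$ by
\[
J=s\,(0.02+0.88\,as^2)\quad\text{for }\beta\le\frac\pi2,\qquad J'=\frac12\quad\text{for }\beta>\frac\pi2 .
\]
Consider the $2$-form $\Theta=\psi_0\Theta_3+\psi_1\Theta_2+\psi_2\Theta_1$, where
\begin{gather*}
\Theta_3=\frac p2\big([\nu\nu]+[\xi\xi]\big)+q[\nu\xi],\\
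\Theta_2=sf[X\nu]+sa[X\xi],\qquad
\Theta_1=\frac J2[XX].
\end{gather*}
All coefficients satisfy the hypothesis of Lemma \ref{diff}. The form $\Theta_3$ is the Gauss-Bonnet transgression between the unit fields $\nu$ and $\xi$. The form $\Theta_2$ is chosen so that the terms bilinear in $h$ and $W$ combine into $\sigma_2^{ij}W_{ij}$, whose sign is known on the whole closed cone. Put
\[
u=\delta-a,\qquad \ell=\tfrac12-\delta c-f,\qquad v=sp+2cf-\delta s^2,\qquad z=as^2-\frac Js .
\]

\begin{lemma}\label{identity}
Almost everywhere,
\begin{equation}\label{id}
cF-d\Theta=\psi_0\sigma_3+\psi_1E_1+\psi_2E_2+\psi_3\,sJ,
\end{equation}
where
\begin{align*}
E_1&=\ell\tr(TW^\top)+u\,\sigma_2(W^\top)-\frac c2\lambda_2\lambda_3+v\sigma_2+\delta s^2D,\\
E_2&=\big((1-2\delta)s^2-cz\big)\tau+J'h_{ee}+zw+c\Big(\frac{\lambda_1}2-J'w'\Big).
\end{align*}
\end{lemma}

\begin{proof}
We have
\[
d\Theta=\psi_0d\Theta_3+\psi_1(d\Theta_2-s\omega\wedge\Theta_3)+\psi_2(d\Theta_1-s\omega\wedge\Theta_2)-\psi_3\,s\omega\wedge\Theta_1 .
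\]
The functions $p,q$ satisfy
\[
sp'=2q,\qquad sp'+2cp=s,\qquad sq'+cq=p .
\]
By (\ref{d}), the coefficients of $\zeta[\nu\nu]$, $\eta[\xi\xi]$, $\zeta[\nu\xi]$ and $\eta[\nu\xi]$ in $d\Theta_3$ vanish, and
\[
d\Theta_3=\tfrac12\zeta[\xi\xi]-\tfrac12\eta[\nu\nu]=c\lambda_1\lambda_2\lambda_3-\sigma_3 .
\]
This gives the coefficient of $\psi_0$ in (\ref{id}).

Next, by (\ref{d}),
\begin{align*}
d\Theta_2={}&(sf)'(\zeta-\eta)[X\nu]+f\big(\omega[\nu\xi]+\eta[X\xi]-c\omega[\nu\nu]-c\eta[X\nu]\big)\\
&+(sa)'(\zeta-\eta)[X\xi]+a\big(\omega[\xi\xi]+c\zeta[X\xi]-c\omega[\nu\xi]-\zeta[X\nu]\big).
\end{align*}
The definitions give
\begin{gather*}
(sa)'=\tfrac12-\delta c,\qquad (sf)'=a-c\ell,\qquad (sf)'+cf=v,\\
sq=\tfrac12-c(a+\delta),\qquad sp=a+\delta-\tfrac c2 .
\end{gather*}
Therefore
\begin{align*}
s\omega\wedge\Theta_3-d\Theta_2={}&\ell\big(\omega[\nu\xi]+\eta[X\xi]+c\zeta[X\nu]\big)\\
&+\Big(\frac u2-\frac c4\Big)\omega[\xi\xi]+\Big(cu-\frac12\Big)\zeta[X\xi]\\
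&+\Big(\frac{sp}2+cf\Big)\omega[\nu\nu]+v\,\eta[X\nu].
\end{align*}
By (\ref{table}), the three lines on the right equal $\ell\tr(TW^\top)$, $u\sigma_2(W^\top)-\frac c2\sigma_2(\lambda)$ and $v\sigma_2+\delta s^2D$. Adding $\frac c2\lambda_1(\lambda_2+\lambda_3)$ gives $E_1$.

Finally,
\begin{gather*}
d\Theta_1=J'(cw'-h_{ee})+\frac Js(w-c\tau),\\
s\omega\wedge\Theta_2=s^2(f\tau+aw),\qquad s\omega\wedge\Theta_1=sJ .
\end{gather*}
These give $E_2$ and the last term of (\ref{id}).
\end{proof}

We need elementary bounds for the coefficients. For $0\le c\le1$,
\[
1\le b=\int_0^{\pi/2}\frac{dt}{1+c\sin t},\qquad \frac\pi2-b=c\int_0^{\pi/2}\frac{\sin t\,dt}{1+c\sin t}.
\]
Apply Jensen's inequality to the probability measure $\sin t\,dt$, for which $\sin t$ has mean $\pi/4<0.8$. We obtain
\begin{equation}\label{b}
\frac\pi2-c\le b\le\frac\pi2-\frac{c}{1+0.8c}.
\end{equation}
Hence, for $0\le c\le1$,
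\begin{equation}\label{a}
\max\{0.102,\ 0.387-\tfrac c2\}\le a\le0.388-0.277c,\qquad ca\le0.137,\qquad f\ge0.067 .
\end{equation}
In the same range, $z=0.12\,as^2-0.02$ and
\[
J'=0.02c+0.88s^2\big(\tfrac12+c(2a-\delta)\big).
\]
By (\ref{a}), $-0.194\le c(2a-\delta)\le c(0.378-0.554c)\le0.065$. Thus
\begin{equation}\label{J}
0\le J'\le0.02c+0.498s^2<\tfrac12,\qquad 0\le c\le 1 .
\end{equation}

\begin{lemma}\label{signs}
There is an absolute constant $c_0>0$ such that, wherever $c\ge-c_0$,
\[
E_1\ge\delta s^2D,\qquad E_2\ge(0.204s^2-cz)\tau+J'h_{ee}.
\]
\end{lemma}

\begin{proof}
First let $c\ge0$. By (\ref{a}), $0<u\le2\delta-\frac12$, so $\ell=2\delta-\frac12-cu\ge0$. Since $T$ and $W^\top$ are nonnegative, $\ell\tr(TW^\top)\ge0$. Also
\[
v=a-\frac c2+\delta c^2+2cf\ge0.102-0.366c+0.398c^2>0,
\]
as the discriminant is negative. So $v\sigma_2\ge0$.

Each principal $2\times2$ minor of $W$ in the frame $(e',e_1,e_2)$ is at least $\lambda_2\lambda_3$. Since $We=cWe'$,
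\[
\sigma_2(W^\top)\ge(1+2c^2)\lambda_2\lambda_3 .
\]
By (\ref{b}),
\[
2u-\frac c{1+2c^2}\ge1.592-\frac\pi2-\frac{c^2(0.8-2c)}{(1+0.8c)(1+2c^2)}\ge0.021-\Big(\frac4{15}\Big)^3>0 .
\]
Thus $u\sigma_2(W^\top)\ge\frac c2\lambda_2\lambda_3$, and the bound for $E_1$ follows.

For $E_2$, use $w'\le\lambda_1$, $w\le2\lambda_1$ and (\ref{J}) to get
\[
zw+c\Big(\frac{\lambda_1}2-J'w'\Big)\ge\Big(z+\frac c2\big(\tfrac12-J'\big)\Big)w .
\]
If $c\le3/8$, then $as^2\ge0.1995\cdot\frac{55}{64}>\frac16$, so $z>0$. If $c\ge3/8$, we use $a\ge0.1$ and $\frac12-J'\ge\frac{c^2}2-0.02c$ to get
\[
z+\frac c2\big(\tfrac12-J'\big)\ge c^2\Big(\frac c4-0.022\Big)-0.008>0 .
\]
This proves the lemma for $c\ge0$.

At $c=0$, the functions $u,\ell,v,z$ are strictly positive. Choose $c_0\le0.1$ so that $u,\ell,v$ and $z+c/2$ remain positive for $-c_0\le c<0$. In this range the bound for $E_1$ is immediate. Moreover $J'=\frac12$ and $\lambda_1\le w+w'$, so
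\[
zw+\frac c2(\lambda_1-w')\ge\Big(z+\frac c2\Big)w\ge0 . \qedhere
\]
\end{proof}

\begin{prop}\label{point}
Almost everywhere on $\{c\ge-c_0\}$,
\[
cF-d\Theta\ge0.142\,\psi_2\,s^2\tau-1.682\,\psi_0\sigma_3^- .
\]
\end{prop}

\begin{proof}
We may assume $\Phi<r$. By Lemmas \ref{identity} and \ref{signs}, it suffices to prove
\begin{equation}\label{goal}
\delta\psi_1s^2D+\psi_2(\mu\tau+J'h_{ee})+\psi_3sJ\ge-0.682\,\psi_0\sigma_3^-,
\end{equation}
where $\mu=0.062s^2-cz$. Note that $J\ge0.02s$ and $J'\ge0$. We distinguish two cases.

\medskip
\noindent{\it Case 1: $h_{ee}\ge0$.} Since $\delta^2\le4\cdot0.68\cdot0.0583$, Lemma \ref{alg}(2) and (\ref{psi}) give
\[
\delta\psi_1s^2D\ge-0.68\frac{\psi_1^2}{\psi_2}\sigma_3^--0.0583\,\psi_2s^4\tau
\ge-0.682\,\psi_0\sigma_3^--0.0583\,\psi_2s^4\tau .
\]
It remains to check that $\mu\ge0.0583s^4$. This is clear for $c<0$, where $z>0$. For $c\ge0$, (\ref{a}) gives $z\le(0.12a-0.02)s^2\le0.027s^2$. So
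\[
\mu-0.0583s^4\ge s^2\,(0.0037-0.027c+0.0583c^2)\ge0,
\]
again because the discriminant is negative.

\medskip
\noindent{\it Case 2: $h_{ee}=-y<0$.} By Lemma \ref{alg}(1), $\tau\ge4y$ and $D\ge4y^2$. For $c\ge0$, (\ref{a}) gives
\[
\mu=s^2(0.062-0.12\,ca)+0.02c\ge0.045s^2+0.02c,
\]
so $4\mu-J'\ge-0.32s^2$ by (\ref{J}). For $c<0$, we have $\mu\ge0.062s^2$, $J'=\frac12$ and $s^2\ge0.99$, so the same inequality holds. Hence
\[
\psi_2(\mu\tau+J'h_{ee})\ge-0.32\,\psi_2s^2y .
\]
On the other hand, by the arithmetic-geometric mean inequality and (\ref{psi}),
\[
\delta\psi_1s^2D+\psi_3sJ\ge s^2\big(1.592\,\psi_1y^2+0.02\,\psi_3\big)\ge0.35\,\psi_2s^2y .
\]
So the left side of (\ref{goal}) is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\epsilon$ small enough that $c\ge-c_0$, by Lemma \ref{convex}, and such that Lemma \ref{flux} holds. The form $\Theta$ has compact support on $M_\epsilon$, so $d\Theta$ has integral zero. Since $s^2\tau=T(\nabla\Phi,\nabla\Phi)$, Proposition \ref{point} gives
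\[
0.142\int_{M_\epsilon}\psi_2\,T(\nabla\Phi,\nabla\Phi)\le2\pi^2+1.682\int_{M_\epsilon}\psi_0\sigma_3^- .
\]
Identify $M_\epsilon$ with $M$ along the normals, and let $\epsilon\to0$. On compact sets, the metrics and second fundamental forms converge smoothly. The restrictions of $\Phi$ converge uniformly with bounded gradients. As $T\ge0$, the left side is lower semicontinuous under this convergence. Finally $2\pi^2/0.142<140$ and $1.682/0.142<11.9$.
\end{proof}

\medskip

We now prove Theorem \ref{thm1}.

\begin{proof}
Choose $\nu$ as in (\ref{stab}). Testing with rapidly oscillating functions shows that $T\ge0$. So $H=\frac12\tr T\ge0$ and $h\in\bar\Gamma_2$.

Since $M$ is connected and properly embedded, it separates $\mathbb R^4$ into two components. Let $N$ be the universal cover of the closure of the component for which $\nu$ points outward. Then $N$ satisfies the hypotheses of Theorem \ref{thm2}, and $\tilde M=\partial N$ is a covering of $M$, possibly disconnected.

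Inequality (\ref{stab}) also holds on $\tilde M$. Indeed, for a compactly supported Lipschitz function $\varphi$ on $\tilde M$, define
\begin{equation}\label{push}
\bar\varphi(x)=\Big(\sum_{\tilde x\mapsto x}\varphi(\tilde x)^2\Big)^{1/2},\quad x\in M .
\end{equation}
This is a compactly supported Lipschitz function. The Cauchy-Schwarz inequality gives $T(\nabla\bar\varphi,\nabla\bar\varphi)\le\sum T(\nabla\varphi,\nabla\varphi)$ almost everywhere. Now apply (\ref{stab}) to $\bar\varphi$.

Set $I(r)=\int_{\tilde M}\psi_2T(\nabla\Phi,\nabla\Phi)$, which is finite. Take $\varphi=\sqrt{\psi_0}$. By (\ref{psi}),
\begin{equation}\label{absorb}
3\int_{\tilde M}\psi_0\sigma_3^-\le\int_{\tilde M}\psi_0V\le\frac{k}{4(k-1)}I(r).
\end{equation}
Theorem \ref{thm2} then gives
\[
I(r)\le140+\frac{11.9}{12}\cdot\frac{1000}{999}\,I(r)\le140+0.993\,I(r).
\]
So $I(r)\le2\cdot10^4$ for all $r$. On $\{\Phi\le r/2\}$ we have $\psi_2\ge2^{-k}r^{-2}$. Hence, with an absolute constant $C$,
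\begin{equation}\label{quad}
\int_{\tilde M\cap\{\Phi\le r\}}T(\nabla\Phi,\nabla\Phi)\le Cr^2,\quad\forall r>0 .
\end{equation}

Let $\varphi$ equal $1$ for $\Phi\le r$, $2-\log\Phi/\log r$ for $r\le\Phi\le r^2$, and $0$ for $\Phi\ge r^2$. Summing (\ref{quad}) over dyadic shells, we get for $r\ge2$
\[
\int_{\tilde M\cap\{\Phi\le r\}}V\le\int_{\tilde M}T(\nabla\varphi,\nabla\varphi)\le\frac{C'}{\log r}.
\]
Let $r\to\infty$. Then
\[
V=\sum_i\kappa_i^2(H-\kappa_i)=0
\]
everywhere, and each term is nonnegative. So every nonzero principal curvature equals $H$, and there is at most one of them. Thus $M$ is flat. By the theorem of Hartman-Nirenberg \cite{HN}, a complete flat Euclidean hypersurface is a cylinder over a plane curve.
\end{proof}

\begin{rem}\label{rem}
The proof used only $\sigma_2\ge0$ and (\ref{stab}), and not that $\sigma_2$ is constant. Embeddedness was used only to produce $N$. So let $N$ be any connected, metrically complete $4$-manifold with boundary, isometrically immersed in $\mathbb R^4$. If $\partial N$ has nonnegative scalar curvature and satisfies (\ref{stab}) for the outward normal, then each component of $\partial N$ is a cylinder over a plane curve.
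\end{rem}

\section{Scalar-flat hypersurfaces}

When $\sigma_2=0$ and $\sigma_3\ne0$, stability is a property of the Gauss map. This gives a restriction on the Gauss image in the spirit of Osserman's theorem for minimal surfaces.

\begin{coro}
Let $M\subset\mathbb R^4$ be a connected properly embedded hypersurface with zero scalar curvature and nowhere vanishing Gauss-Kronecker curvature. Then every open set $\Omega\subset\mathbb S^3$ containing $\nu(M)$ has first Dirichlet eigenvalue less than $3$. In particular, $\nu(M)$ is not contained in an open hemisphere.
\end{coro}

\begin{proof}
Since $H^2=|h|^2>0$, we may choose $\nu$ so that $H>0$. The Cayley-Hamilton theorem gives $Th^2=-\sigma_3I$. Hence $\sigma_3<0$, $T=|\sigma_3|h^{-2}$ and $V=3|\sigma_3|$. The Gauss map is a local isometry for the metric $h^2$, whose volume form is $|\sigma_3|\,dv_g$. In this metric, (\ref{stab}) reads
\[
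3\int\varphi^2\le\int|d\varphi|^2 .
\]
If $\Omega$ has first eigenvalue at least $3$, this inequality follows by pushing $\varphi$ forward under $\nu$ as in (\ref{push}). Then $M$ is stable, and Theorem \ref{thm1} gives $\sigma_3=0$, a contradiction.
\end{proof}

The room left in the constant of (\ref{est}) also allows a compact unstable region.

\begin{coro}
Let $N$ be as in Theorem \ref{thm2}, and suppose that $M=\partial N$ is scalar-flat. If (\ref{stab}) holds for all $\varphi$ supported outside a compact set, then $\int_M|\sigma_3|<\infty$.
\end{coro}

\begin{proof}
Here $V=3|\sigma_3|$. Fix a cutoff $\chi$ that vanishes near the compact set and equals $1$ outside a larger one. Test with $\chi\sqrt{\psi_0}$. For $r\ge1$, we obtain (\ref{absorb}) with a constant independent of $r$ added to the right side. As before, $I(r)$ is bounded, and hence so is $\int_M\psi_0|\sigma_3|$. Let $r\to\infty$.
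\end{proof}

We close with the obstruction to extending the proof to all complete immersions. It is essential that $\Phi$ is the distance in $N$ and not the distance in $M$. Let $M=\mathbb R^3$ be immersed as the universal cover of $\mathbb S^1\times\mathbb R^2$. Then $\sigma_3=0$ and $T=\mathrm{diag}(0,1,1)$. With the intrinsic distance in place of $\Phi$, the left side of (\ref{est}) grows linearly in $r$, so the estimate fails. This hypersurface bounds no complete immersed domain on its convex side. It is flat, and we do not know whether the same can happen when the Gauss-Kronecker curvature has no zero.

\medskip
\noindent
{\it Question: Let $M^3\to\mathbb R^4$ be a complete immersion with zero scalar curvature and nowhere vanishing Gauss-Kronecker curvature. Is some covering of $M$ the boundary of a complete immersed domain on the mean convex side?}

\medskip

By Remark \ref{rem}, and since stability lifts to coverings, a positive answer would prove the conjecture of Alencar-do Carmo-Elbert in full.

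\begin{thebibliography}{99}

\bibitem{ACE} H. Alencar, M. do Carmo and M. F. Elbert, {\it Stability of hypersurfaces with vanishing $r$-mean curvatures in Euclidean spaces}, J. Reine Angew. Math. 554 (2003), 201--216.

\bibitem{ASZ} H. Alencar, W. Santos and D. Zhou, {\it Stable hypersurfaces with constant scalar curvature}, Proc. Amer. Math. Soc. 138 (2010), 3301--3312.

\bibitem{AA} R. Alexander and S. Alexander, {\it Geodesics in Riemannian manifolds-with-boundary}, Indiana Univ. Math. J. 30 (1981), 481--488.

\bibitem{ABB} S. Alexander, I. D. Berg and R. Bishop, {\it Geometric curvature bounds in Riemannian manifolds with boundary}, Trans. Amer. Math. Soc. 339 (1993), 703--716.

\bibitem{BH} M. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CE} M. do Carmo and M. F. Elbert, {\it On stable complete hypersurfaces with vanishing $r$-mean curvature}, Tohoku Math. J. 56 (2004), 155--162.

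\bibitem{dCP} M. do Carmo and C. K. Peng, {\it Stable complete minimal surfaces in $\mathbb R^3$ are planes}, Bull. Amer. Math. Soc. 1 (1979), 903--906.

\bibitem{Ch} S. S. Chern, {\it On the curvatura integra in a Riemannian manifold}, Ann. of Math. 46 (1945), 674--684.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, {\it The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{GL} P. Guan and S. Lu, {\it Curvature estimates for immersed hypersurfaces in Riemannian manifolds}, Invent. Math. 208 (2017), 191--215.

\bibitem{HN} P. Hartman and L. Nirenberg, {\it On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

\bibitem{P} A. V. Pogorelov, {\it On the stability of minimal surfaces}, Soviet Math. Dokl. 24 (1981), 274--276.

\bibitem{R} R. Reilly, {\it Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

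\bibitem{S1} G. Silva Neto, {\it On stable hypersurfaces with vanishing scalar curvature}, Math. Z. 277 (2014), 481--497.

\bibitem{S2} G. Silva Neto, {\it Stable hypersurfaces with zero scalar curvature in Euclidean space}, Ark. Mat. 54 (2016), 233--241.

\bibitem{Z} J. Zhou, {\it Total mean curvature gaps for scalar-flat hypersurfaces}, arXiv:2610.24653.

\end{thebibliography}

\end{document}
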